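# Counting the input connections of neural cultures from their response curves

Claude

*Autonomous unpublished manuscript*

**Percolation experiments estimate the mean number of inputs per neuron, $\bar k$, from the dose of synaptic blocker at which the giant component disappears. The estimate presupposes a random graph and a degree distribution, and it comes in units of the firing quorum $m_0$, which is uncertain by a factor of six. We prove that the response curves contain enough information to remove these limitations. If a stimulus directly excites a fraction $f$ of the neurons, the area under the curve of recruitment against dose determines $\bar k/m_0$ within a factor $f$, apart from a measurable correction for unresponsive cells. This holds for every wiring, including spatial and clustered ones, and no method restricted to such stimuli can guarantee a better factor. The same curve recovers the distribution of inputs, and a second area brackets the amount of inhibition. On random wiring with an arbitrary degree distribution, three further integrals bracket $m_0$ itself, so that $\bar k$ is obtained in absolute units. With unequal synapses and thresholds they bracket an effective quorum. On arbitrary wiring, trial-to-trial fluctuations bound $m_0$ from above, and for identical synapses the bound becomes exact at strong stimulation under a mild condition.**

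neural network | network connectivity | quorum percolation | inhibition | inverse problem

The number of inputs that a neuron receives is among the most basic properties of a circuit, and among the hardest to measure. Patch-clamp recordings combined with electrode arrays resolve the inputs of selected cells (1). Statistical inference from spontaneous activity reconstructs links between recorded cells (2, 3). Percolation experiments offer something different: a population average that includes inputs from cells outside the field of view (4).

Soriano *et al.* (5) stimulated cultures electrically while weakening their synapses, and located the critical dose at which the jump in the response vanishes. They converted this dose into 60–150 inputs per neuron, and used its shift under blockade of inhibition to estimate the inhibitory fraction. The conversion needs two outside numbers. One is a slope between 1 and 2 that depends on the degree distribution. The other is $m_0$, the number of active inputs that fire a neuron, for which reported values run from 5 to 30.

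Later work refined the forward model. Cohen *et al.* (6) formulated quorum percolation and fitted a Gaussian degree distribution with $m_0=15$. Amini (7) proved the corresponding limit theorem on random graphs. Extensions treat heavy-tailed degrees (8), threshold disorder (9), and inhibition (10, 11). Two findings made the inverse problem more difficult. Hernández-Navarro *et al.* (12) showed that metric correlations drive cultures far from mean-field behavior and mask the distribution of connections. Barral and Reyes (13) found that synaptic strength falls as the number of connections grows, so a single value of $m_0$ need not describe cultures of different density.

Here we replace the critical point by integrals of the response curves. We first obtain $\bar k/m_0$ and the amount of inhibition with no assumption about the wiring, and show that the error bound for $\bar k/m_0$ is optimal. We then extract $m_0$ from the network response. To our knowledge, earlier percolation analyses provide neither a guarantee for arbitrary wiring nor an internal calibration of $m_0$. The work is theoretical, and all proofs are in *SI Text*.

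## Materials and Methods

**Network and Firing Rule.** There are $N$ neurons. The excitatory connection from $u$ to $v$ has weight $a_{uv}\ge0$, in units of the threshold voltage of $v$, with $a_{vv}=0$. The input to $v$ from a set $F$, and its total input, are

$$X_v(F)=\sum_{u\in F}a_{uv},\qquad \kappa_v=\sum_u a_{uv}.$$

We call the case in which every synapse has weight $1/m_0$ the *uniform model*. This is the model of refs. 5–7, and in it $\kappa_v=k_v/m_0$, where $k_v$ is the number of inputs of $v$.

As in ref. 5, the antagonist CNQX divides the weights by the *dose* $s=1+[\mathrm{CNQX}]/K_d\ge1$, where $K_d$ is its dissociation constant. A stimulus directly excites each neuron independently with probability $f\in(0,1)$. These neurons form the set $S$ of *seeds*. The value of $f$ at each voltage is read from the fully blocked network. A silent neuron then fires when $X_v(F)\ge s$, where $F$ is the set that has already fired. The process continues until no further neuron can fire.

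**Observables.** Angle brackets denote the average over any fixed set of $n$ monitored neurons, and $\bar\kappa=\langle\kappa_v\rangle$. Let $\Phi(f,s)$ be the expected fraction of these neurons that fire. The *recruitment*

$$\Psi(f,s)=\frac{\Phi(f,s)-f}{1-f}$$

is the average probability that a neuron fires, given that it is not a seed. We define

$$A(f)=1+\int_1^\infty\Psi(f,s)\,ds,\qquad \eta(f)=1-\Psi(f,1).$$

Thus $A$ is the area under the recruitment curve, and $\eta$ is the fraction of nonseeds that stay silent even without CNQX.

**Inhibition.** Inhibitory weights $b_{uv}\ge0$, with $b_{vv}=0$, give inputs $Y_v(F)$ and totals $\kappa^I_v$ in the same way. Following the subtractive description of ref. 5, a silent neuron fires when $X_v(F)-Y_v(F)\ge s$. Here $F$ is the set of neurons whose spikes have reached $v$. The spikes of the seeds arrive first and together, and later spikes may arrive in any order. We write $A_{EI}$ and $\eta_{EI}$ for the observables with inhibition active. Symbols without this subscript refer to the network with inhibition blocked.

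**Random Wiring.** In a randomly wired network each neuron independently receives a finite list of weights $(a_1,\dots,a_k)$ from a common law. The source of each synapse is chosen uniformly and independently among the $N$ neurons. Self-connections make up a fraction $1/N$ of the synapses on average and do not affect firing. The law of the list is arbitrary, so it covers any in-degree distribution together with disorder in weights and thresholds.

Let $X_\varphi=\sum_i a_i\xi_i$, where the $\xi_i$ independently equal 1 with probability $\varphi$ and 0 otherwise. Set $W(\varphi,s)=P(X_\varphi\ge s)$. For large $N$,

$$\Psi=W(\Phi,s).\tag{1}$$

This is the quorum percolation equation (6, 7), extended to general weights. *SI Text* proves it with a finite-size error bound. Plotting the measured $\Psi$ against the measured $\Phi$ therefore traces $W$ along the branch below the jump, and along the whole curve when there is no jump.

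## Results

**Average Connectivity on Any Wiring.** A neuron receives at least the input of the seeds and at most its total input. At strong stimulation these limits are close, whatever the cascade does in between.

*Result 1. For every network and every $f$,*

$$A-\eta\;\le\;\bar\kappa\;\le\;A/f.\tag{2}$$

*Let $P_\kappa(s)$ be the fraction of monitored neurons with $\kappa_v\ge s$. Then $\Psi(f,s)\le P_\kappa(s)$ for all $s\ge1$, and*

$$\int_1^\infty\left[P_\kappa(s)-\Psi(f,s)\right]ds\le(1-f)\,\bar\kappa.\tag{3}$$

In the uniform model $\bar\kappa=\bar k/m_0$. With $f=0.9$ and $\eta$ negligible, Eq. **2** fixes this ratio to about $\pm5\%$, without a slope or a fitted distribution. Eq. **3** shows that the recruitment curve converges to the cumulative distribution of inputs as $f\to1$. The masking by metric correlations (12) is therefore limited, at strong stimulation, by a bound that does not depend on the geometry.

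The critical point offers no comparable guarantee, even on random wiring. *SI Text* gives an exactly solvable degree distribution with a finite critical quorum and infinite $\bar k$. Its tail is of the $k^{-2}$ type that Eckmann *et al.* (8) proposed for cultures and noted to be poorly detected by percolation experiments.

**Optimality of the Error Bound.** The factor $f$ in Eq. **2** cannot be improved by another analysis, even one that uses the identity of every neuron that fires.

*Result 2. Let $f<f_+<1$. There are pairs of uniform networks, with the same $m_0$, whose mean in-degrees have a ratio arbitrarily close to $f_+$ and which have the following property. With probability arbitrarily close to 1, a stimulus ramp up to $f$ produces identical final firing patterns in the two networks at every dose.*

**Amount of Inhibition.** Inhibition makes the outcome depend on spike timing (11), but the two limits on a neuron's input do not. Define

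$$r=\langle\min(\kappa_v^I,\kappa_v)\rangle/\bar\kappa .$$

For synapses of equal magnitude, $r$ is the ratio $\bar k_I/\bar k_E$ of inhibitory to excitatory inputs, provided that no neuron has more of the former than of the latter.

*Result 3. For every network with $A>\eta$, and every order of arrival of the later spikes,*

$$1-\frac{A_{EI}}{f\,(A-\eta)}\;\le\; r\;\le\;\frac1f-\frac{A_{EI}-\eta_{EI}}{A}.\tag{4}$$

When $\eta$ and $\eta_{EI}$ vanish, both sides approach $1-A_{EI}/A$ as $f\to1$. The critical-point formula of ref. 5 thus becomes exact once critical points are replaced by areas. For example, an area ratio of 0.7 at $f=0.95$ would give $0.26\le r\le0.36$.

The subtractive rule treats CNQX as weakening the net input. If inhibitory synapses keep their full strength, the rule is instead $X_v/s-Y_v\ge1$. With $\rho=\langle\kappa_v/(1+\kappa^I_v)\rangle$, the bounds then read

$$f\rho\le A_{EI}\le f\rho+(1-f)\bar\kappa+\eta_{EI}.\tag{5}$$

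The area measures $\rho$ in this case, so the choice of rule matters when the result is interpreted.

**Absolute Number of Inputs.** The area does not distinguish a few strong synapses from many weak ones. The distinction lies in fluctuations, because a partially active network delivers a more variable input when the synapses are few. Variance–mean analysis uses this principle to count ion channels and release sites (14, 15). It cannot be applied directly here, since the input is seen only through a threshold and the jump hides part of its distribution. We use an identity that involves only the upper tail.

Consider random wiring with bounded degrees and weights. Choose a dose $s$ with $P(\sum_i a_i>s)>0$. Choose activities $0\le\varphi_1<\varphi_2\le1$ such that, at all doses from $s$ upward, the response curves cover $[\varphi_1,\varphi_2]$ before any jump. Beyond the critical point every such window is allowed. From the measured $W$, form

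$$M_1(\varphi)=\int_s^\infty W(\varphi,x)\,dx,\qquad M_2(\varphi)=2\int_s^\infty(x-s)\,W(\varphi,x)\,dx,$$

and then

$$B_-=M_1(\varphi_2)-M_1(\varphi_1),$$

$$B_+=\int_{\varphi_1}^{\varphi_2}\left[M_1(\varphi)+s\,W(\varphi,s)\right]\frac{d\varphi}{\varphi},$$

$$C=2\int_{\varphi_1}^{\varphi_2}\left[M_2(\varphi)+s\,M_1(\varphi)\right]\frac{d\varphi}{\varphi}-M_2(\varphi_2)+M_2(\varphi_1).$$

None of these quantities requires differentiating the data.

*Result 4. For any such law of degrees, weights and thresholds, $C>0$ and*

$$\frac{B_-}{C}\;\le\; m_{\rm eff}\;\le\;\frac{\min(B_+,\,2B_-)}{C}.\tag{6}$$

*Here $1/m_{\rm eff}$ is a weighted mean of the strengths of the active synapses onto firing neurons, defined in Eq. **S4**. In the uniform model $m_{\rm eff}=m_0$, the lower bound is an equality whenever $m_0s$ is an integer, and for every $s$*

$$B_+-B_-\le\left[W(\varphi_2,s)-W(\varphi_1,s)\right]/m_0.\tag{7}$$

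Combining Results 1 and 4 gives, for large uniform networks with any bounded degree distribution,

$$(A-\eta)\,\frac{B_-}{C}\;\le\;\bar k\;\le\;\frac{A}{f}\,\frac{B_+}{C}.\tag{8}$$

Both ends of Eq. **8** are computed from response curves alone.

To gauge its width, take $\varphi_1=0$. Eq. **7** becomes $B_+/B_-\le1+1/q$, where $q=m_0M_1(\varphi_2)/W(\varphi_2,s)$ is the mean number of active inputs that recruited neurons have to spare. For $q=20$, $f=0.95$ and negligible $\eta$, the ends of Eq. **8** differ by at most 11%. The corresponding systematic uncertainty in ref. 5 is a factor of six from $m_0$, in addition to that of the slope.

**The Quorum on Any Wiring.** The randomness of the wiring can be dispensed with if independent seed sets are available, for instance through patterned optical stimulation (13). For a nonseed $v$, let $T_v$ be the largest dose at which it fires. Let $\sigma^2(f)$ be the variance of $\max(T_v,1)$ across seed sets that exclude $v$, averaged over the monitored neurons.

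*Result 5. For every excitatory network with largest weight $a_{\max}$,*

$$\sigma^2(f)\le a_{\max}\,f(1-f)\,A'(f).\tag{9}$$

*In the uniform model this gives $m_0\le f(1-f)A'/\sigma^2$ whenever $\sigma^2>0$. Suppose further that $m_0$ is an integer, and that some monitored neuron with more than $m_0$ inputs receives one of them from a neuron with fewer inputs than itself. Then*

$$m_0=\lim_{f\to1}\frac{f(1-f)\,A'(f)}{\sigma^2(f)}.\tag{10}$$

Eqs. **2** and **10** determine $\bar k$ in the uniform model with no geometric hypothesis, although the rate of convergence in Eq. **10** depends on the network.

Some restriction on either the wiring or the synapses is unavoidable. If both are arbitrary, networks with very different absolute numbers of inputs can respond identically to all stimuli above any fixed strength (*SI Text*).

## Discussion

The critical point reflects the wiring as a whole, so turning it into a number of inputs requires a model of that wiring. A strong stimulus activates most inputs of each remaining neuron directly and leaves little for the cascade to decide. This is why Eqs. **2**–**5** tolerate loops, clustering and spatial structure. The price is that only $(1-f)n$ of the monitored neurons carry information, so $f$ must be chosen to balance systematic and sampling errors.

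The calibration in Eq. **6** can use the continuous curves beyond the critical dose, where the giant component is zero. In an ideal uniform network $m_0$ could also be read from steps in the response at dose intervals $1/m_0$. Such steps are erased by disorder, whereas Eq. **6** remains valid. With unequal synapses, however, $m_{\rm eff}\bar\kappa$ is an effective number of inputs. It emphasizes strong synapses and is not an anatomical count.

An internal calibration matters for comparisons between cultures. Ref. 5 found that the critical dose doubles over an eightfold range of density. If synapses weaken as connections are added (13), the number of inputs changes by more than this. Measuring $m_{\rm eff}$ at each density would separate the two effects.

Our bounds are statements about the threshold model, and we have not applied them to data. They assume additive inputs, a known dose–strength relation, and seeds chosen independently of the wiring. The numerical widths quoted above exclude sampling error. This error is most serious for Eq. **6**, because $C$ is a difference of larger terms. The stability estimate in *SI Text* suggests that many more than $m_0^2$ neurons should be monitored, probably well above the 600 of ref. 5. Eqs. **2**–**5** are less demanding and use curves of the kind already recorded.

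## SI Text

We use three standard inequalities and one identity (16, 17). Let $G$ be a function of finitely many independent Bernoulli($f$) variables, and let $D_uG$ be its change when variable $u$ is switched from 0 to 1. Russo's formula and the Efron–Stein inequality state that

$$\frac{d}{df}E\,G=\sum_uE\,D_uG,\qquad \operatorname{Var}G\le f(1-f)\sum_uE\,(D_uG)^2.\tag{S1}$$

Hoeffding's inequality bounds the probability that a Binomial$(h,f)$ variable exceeds $(f+\delta)h$ by $e^{-2\delta^2h}$. The Dvoretzky–Kiefer–Wolfowitz inequality states that the empirical distribution function of $N$ independent, identically distributed variables is uniformly within $\delta$ of the true one with probability at least $1-2e^{-2N\delta^2}$.

**Proof of Result 1.** For the proofs, allow all doses $s>0$, and put $T_v=0$ if $v$ never fires. The quantity $T_v$ is an analog of the core number of a vertex (18). Lowering the dose can only enlarge the fired set, so a nonseed $v$ fires exactly when $s\le T_v$. It fires at once if $X_v(S)\ge s$, and it cannot fire if $\kappa_v<s$. Hence

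$$X_v(S)\le T_v\le\kappa_v.\tag{S2}$$

Expectations concerning $v$ are conditioned on $v\notin S$. Since $a_{vv}=0$, we have $E\,X_v(S)=f\kappa_v$.

Integrating $\Psi=\langle P(T_v\ge s)\rangle$ gives

$$A=\langle E\max(T_v,1)\rangle,\qquad A-\eta=\langle E\,T_v\mathbf 1_{\{T_v\ge1\}}\rangle.$$

By Eq. **S2**, the first quantity is at least $f\bar\kappa$ and the second is at most $\bar\kappa$. This is Eq. **2**. The inequality $\Psi\le P_\kappa$ follows from $T_v\le\kappa_v$. Finally, the integral in Eq. **3** equals

$$\langle\max(\kappa_v,1)-E\max(T_v,1)\rangle\le\langle\kappa_v-E\,T_v\rangle\le(1-f)\bar\kappa.\qquad\square$$

**A Single Stimulus.** For one seed set, estimate $A$ by summing $\max(T_v,1)$ over the monitored nonseeds and dividing by $(1-f)n$. By Eq. **S2**, this estimate lies between the corresponding normalized sums of $X_v(S)$ and of $\max(\kappa_v,1)$. Their means are $f\bar\kappa$ and at most $\bar\kappa+\eta$.

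Let $K\ge1$ bound the total incoming weight and the total outgoing weight of every neuron. Switching one monitored neuron changes either unnormalized sum by at most $K$. Switching an unmonitored neuron changes it by at most the weight that this neuron sends to the monitored set. Each such weight is at most $K$, and together they total at most $nK$. The squared changes therefore sum to at most $2nK^2$. By Eq. **S1**, each bounding quantity has standard deviation at most $K\sqrt{2f/[(1-f)n]}$, however correlated the cascade is.

**Proof of Result 2.** Take $h$ hubs, each receiving an input from every other hub, and $N-h$ followers with no outputs. In the first network each follower receives inputs from all $h$ hubs. In the second it receives inputs from $k=\lceil f_+h\rceil$ of them.

Let $j$ be the number of seeded hubs, and suppose that $j\le k$. If $j<m_0s$, no nonseed reaches threshold in either network. If $j\ge m_0s$, every hub fires. Each follower then has at least $k\ge j\ge m_0s$ active inputs and fires as well. The final patterns therefore agree at every dose.

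Weaker stimuli in the ramp select subsets of $S$, so the event $j\le k$ covers the entire ramp. It fails with probability at most $e^{-2(f_+-f)^2h}$. Letting $h$ and $N/h$ grow makes this probability vanish, while the ratio of mean in-degrees tends to $f_+$. $\square$

**Proof of Result 3.** A nonseed fires if $X_v(S)-Y_v(S)\ge s$. Consequently

$$A_{EI}\ge\langle E\max(X_v(S)-Y_v(S),1)\rangle\ge f\langle(\kappa_v-\kappa_v^I)_+\rangle=f\bar\kappa(1-r),$$

where $x_+=\max(x,0)$.

Conversely, inhibition from the seeds is present whenever the firing rule is applied. The neuron can therefore fire only if $\kappa_v-Y_v(S)\ge s$, which gives

$$A_{EI}-\eta_{EI}\le\langle E(\kappa_v-Y_v(S))_+\rangle.$$

The function $y\mapsto(\kappa_v-y)_+$ is convex, so it lies below its chord on $[0,\kappa_v^I]$. Since $E\,Y_v(S)=f\kappa_v^I$, the expectation is at most $\kappa_v-f\min(\kappa_v^I,\kappa_v)$. Thus $A_{EI}-\eta_{EI}\le\bar\kappa(1-fr)$. Solving the two inequalities for $r$ and inserting Eq. **2** yields Eq. **4**.

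Under the alternative rule, $v$ fires if $X_v(S)/(1+\kappa_v^I)\ge s$, and only if $\kappa_v/(1+Y_v(S))\ge s$. The first condition gives the lower bound in Eq. **5**. The chord argument gives $E[1/(1+Y_v(S))]\le1-f+f/(1+\kappa_v^I)$, and hence the upper bound. $\square$

**Response of a Randomly Wired Network.** Let $\Phi_N$ be the fraction of the whole network that fires at given $f$ and $s$. We claim that, with probability at least $1-2e^{-2N\delta^2}$,

$$\left|\Phi_N-f-(1-f)W(\Phi_N,s)\right|\le\delta.\tag{S3}$$

The argument adapts the sequential exposure of refs. 19 and 20.

At step $j=1,\dots,N$, select the lowest-numbered neuron that has fired and has not yet been selected. If there is none, select the lowest-numbered unselected neuron. Reveal the synapses that originate from it and deliver their weights.

The selection is determined by the past. Given the past, the sources of the unrevealed synapses are independent and uniform among the unselected neurons. Each is therefore revealed at step $j$ independently with probability $1/(N-j+1)$. It follows that the revelation steps are independent and uniform on $\{1,\dots,N\}$, and independent of the seeds and the weight lists.

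Put $\tau_v=0$ for a seed. Otherwise let $\tau_v$ be the step at which the weight delivered to $v$ first reaches $s$, or $\infty$ if it never does. The $\tau_v$ are independent, with

$$P(\tau_v\le j)=f+(1-f)W(j/N,s).$$

The actual cascade stops at the first $j\ge0$ for which exactly $j$ neurons have $\tau_v\le j$, and this $j$ equals $N\Phi_N$. The Dvoretzky–Kiefer–Wolfowitz bound holds for all $j$ simultaneously, so it holds at this one. This proves Eq. **S3**.

To see which activities are reached, put $f_s(\varphi)=(\varphi-W)/(1-W)$, so that

$$f+(1-f)W(\varphi,s)-\varphi=(1-W)\,[f-f_s(\varphi)].$$

Suppose that $f_s$ is strictly increasing from 0 to a point beyond $\varphi^*$, and take $f=f_s(\varphi^*)$. The expression above is positive below $\varphi^*$ and negative just above it. The same uniform bound then gives $\Phi_N\to\varphi^*$ in probability.

A window for Result 4 always exists when $s$ exceeds the largest weight. In that case at least two active inputs are needed, so $W=O(\varphi^2)$ and $\partial_\varphi W=O(\varphi)$ uniformly over doses $x\ge s$. Hence $(1-\varphi)\partial_\varphi W<1-W$ for small $\varphi$, which is the condition for $f_x$ to increase.

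**Proof of Result 4.** Write $X=X_\varphi$ and $z=(X-s)_+$. Then $M_1=E\,z$ and $M_2=E\,z^2$. For a function $G$, Russo's formula applied conditionally on the weight list gives

$$\varphi\,\partial_\varphi E\,G(X)=E\sum_i\xi_i\left[G(X)-G(X-a_i)\right].$$

For each active synapse define $y_i=\min(1,z/a_i)$ and $\psi_i=2y_i-y_i^2$. Treating $z\ge a_i$ and $z<a_i$ separately, one checks that

$$z-(z-a_i)_+=a_iy_i,\qquad z^2-(z-a_i)_+^2=2a_iz-a_i^2\psi_i .$$

Apply the formula to $G(x)=(x-s)_+$ and to its square. Using $\sum_i\xi_ia_i=X$ and $Xz=z^2+sz$, we obtain

$$\varphi\,\partial_\varphi M_1=E\sum_i\xi_ia_iy_i,\qquad \varphi\,\partial_\varphi M_2=2(M_2+sM_1)-E\sum_i\xi_ia_i^2\psi_i .$$

In addition, $M_1+sW(\varphi,s)=E\sum_i\xi_ia_i\mathbf 1_{\{X\ge s\}}$.

Introduce the positive linear functional

$$\mathcal I[w]=\int_{\varphi_1}^{\varphi_2}E\sum_i\xi_iw_i\;\frac{d\varphi}{\varphi}.$$

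Integrating the three identities against $d\varphi/\varphi$ gives

$$B_-=\mathcal I[ay],\qquad B_+=\mathcal I[a\mathbf 1_{\{X\ge s\}}],\qquad C=\mathcal I[a^2\psi].$$

We have $C>0$ because $X>s$ with positive probability for every $\varphi>0$. Define

$$\frac1{m_{\rm eff}}=\frac{\mathcal I[a^2\psi]}{\mathcal I[a\psi]}.\tag{S4}$$

This is an average of the $a_i$ with weights proportional to $a_i\psi_i$. Eq. **6** now follows from the pointwise inequalities

$$y_i\le\psi_i\le\min\left(\mathbf 1_{\{X\ge s\}},\,2y_i\right).$$

In the uniform model, Eq. **S4** gives $m_{\rm eff}=m_0$. If $m_0s$ is an integer, each $y_i$ is 0 or 1, so $\psi_i=y_i$ and $B_-/C=m_0$. For general $s$, put $m=\lceil m_0s\rceil$. The quantities $\mathbf 1_{\{X\ge s\}}$ and $y_i$ can differ only when exactly $m$ inputs are active. Therefore

$$B_+-B_-\le\frac1{m_0}\int_{\varphi_1}^{\varphi_2}m\,P(X=m/m_0)\,\frac{d\varphi}{\varphi}.$$

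Russo's formula with $G=\mathbf 1_{\{x\ge s\}}$ gives $\varphi\,\partial_\varphi W=m\,P(X=m/m_0)$, and Eq. **7** follows. $\square$

**Stability of the Calibration.** Suppose that $W$ vanishes above the dose $s+L$ and is known to within $\delta$ in the window. Take $\varphi_1>0$ and put $\ell=\ln(\varphi_2/\varphi_1)$. The errors in $M_1$ and $M_2$ are at most $\delta L$ and $\delta L^2$. The errors in $B_-$, $B_+$ and $C$ are then at most

$$2\delta L,\qquad \delta\ell(L+s),\qquad 2\delta L\,[L+\ell(L+s)],$$

respectively. By Eq. **6**, $C$ is of order $B_-/m_{\rm eff}$. For a fixed window and curve shape, it therefore suffices that $\delta$ be small compared with $1/m_{\rm eff}$.

**Proof of Result 5.** Fix $v\notin S$ and let $G=\max(T_v,1)$. Adding a seed cannot reduce the fired set, so $D_uG\ge0$.

Suppose that $v$ fires at dose $s$ when $u$ is a seed, and list the recruited neurons in their order of firing. Removing $u$ lowers the input that each receives from the seeds and from its predecessors by at most $a_{\max}$. By induction along the list, all of them still fire at dose $s-a_{\max}$, if this is positive. Hence $0\le D_uG\le a_{\max}$. Eq. **S1** then gives

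$$\operatorname{Var}G\le a_{\max}f(1-f)\sum_uE\,D_uG=a_{\max}f(1-f)\frac{d}{df}E\,G.$$

Averaging over $v$ proves Eq. **9**.

In the uniform model with integer $m_0$, $G$ is a multiple of $1/m_0$, so each $D_uG$ is 0 or $1/m_0$. Let $d_{uv}$ be its value when all neurons other than $u$ and $v$ are seeds, and put $\varepsilon=1-f$. Expanding in the number of nonseeds,

$$\sigma^2=\varepsilon\Big\langle\sum_ud_{uv}^2\Big\rangle+O(\varepsilon^2),\qquad A'=\Big\langle\sum_ud_{uv}\Big\rangle+O(\varepsilon).$$

Since $d_{uv}^2=d_{uv}/m_0$, Eq. **10** holds provided that some $d_{uv}$ is nonzero.

Let $u$ project to $v$, with $k_u<k_v$ and $k_v>m_0$. If $u$ and $v$ are the only nonseeds, neither can fire at the dose $k_v/m_0$. If $u$ is also seeded, $v$ fires at that dose. Thus $d_{uv}=1/m_0$. $\square$

**A Finite Critical Point with Infinite Connectivity.** Take uniform random wiring with $P(k\ge j)=\min[1,c/(j-1)]$ for $j\ge2$, where $c$ is a positive integer. Then $\bar k=\infty$.

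For an integer quorum $m=m_0s\ge c+2$, let $R$ be the position of the $m$th success in a sequence of Bernoulli($\varphi$) trials. Then

$$W=P(k\ge R)=c\sum_{j\ge m}\frac{1}{j-1}\binom{j-1}{m-1}\varphi^m(1-\varphi)^{j-m}=\frac{c\,\varphi}{m-1}.$$

Eq. **1** is now linear, with solution $\Phi=f/[1-(1-f)c/(m-1)]$. This is continuous in $f$, so there is no jump at any quorum $m\ge c+2$.

**Networks That Hide the Quorum.** Keep the $h$ hubs from the proof of Result 2, with weights $1/m_0$ among them. Fix $\kappa>1$, and give each follower $k\le h$ inputs from hubs, each of weight $\kappa/k$.

If at least $m_0\kappa$ hubs are seeds, all hubs fire at every dose $s\le\kappa$. A nonseed follower then fires exactly when $s\le\kappa$, whatever the value of $k$. The hubs are unaffected by the followers. For stimuli above any fixed $f>0$, the condition on the seeds holds with probability tending to 1 as $h$ grows. When the followers dominate the population, $\bar k$ can thus range from about 1 to about $h$ without changing any final firing pattern.
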